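\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\pp}{\mathbf P}

\title{Sharp forms of the Mercat inequality on generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the theorem of Bakker and Farkas on rank $2$ vector bundles on a general curve, finding the optimal bound for stable bundles in even genus and proving their conjecture on the extremal bundles in odd genus. We show that the rank $3$ analogue of their theorem fails for the general curve of genus $13$, $15$, $17$ and $19$.
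\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 4$. A semistable vector bundle $E$ of rank $r$ on $C$ is said to \emph{contribute} if $\mu(E)\leq g-1$ and $h^0(C,E)\geq 2r$. Following Lange and Newstead \cite{LN1}, the Clifford index $\Cliff_r(C)$ is the minimum over all such bundles of
$$\Cliff(E):=\mu(E)-\frac{2}{r}h^0(C,E)+2.$$
Mercat \cite{Me} conjectured that $\Cliff_r(C)$ always equals the classical Clifford index. This fails for special curves already in rank $2$, see \cite{FO}. For a general curve, however, Bakker and Farkas \cite[Theorem 1]{BF} proved that
\begin{equation}\label{bf}
\Cliff_2(C)=\Cliff(C)=\Bigl\lfloor \frac{g-1}{2}\Bigr\rfloor .
\end{equation}

This value is attained by sums of two pencils, which are not stable and have only four sections. Our first result improves the bound for stable bundles and for bundles with more sections.

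\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g$ and let $E$ be a semistable rank $2$ vector bundle contributing to $\Cliff_2(C)$.
\begin{enumerate}
\item[(i)] If $g\geq 9$ and $E$ is stable, then $\Cliff(E)\geq \frac{g-1}{2}$.
\item[(ii)] If $g\geq 14$ and $h^0(C,E)\geq 5$, then $\Cliff(E)\geq \frac{9}{16}(g-2)$.
\end{enumerate}
In particular, for $g\geq 14$ every bundle computing $\Cliff_2(C)$ has exactly four sections.
\end{theorem}

Part (i) goes beyond \eqref{bf} when $g$ is even, and it is then optimal. The last assertion of the theorem was proved for even $g\geq 10$ in \cite[Theorem 4]{BF}, and was conjectured there for odd $g\geq 15$. Neither restriction on the genus can be relaxed. A general curve of genus $8$ carries a stable bundle with canonical determinant and six sections, see \cite{Ne}, and a general curve of genus $13$ carries one with eight sections \cite{FJP}. We do not claim that the coefficient $\frac{9}{16}$ is optimal.

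Bundles with four sections correspond to curves on quadrics, see \cite{GMN}, \cite{FO}, and part (i) is deduced from the following statement.

\begin{theorem}\label{quadric}
A nondegenerate map from a general curve of genus $g$ to a smooth quadric of dimension $3$ or $4$ has degree at least $g+3$.
\end{theorem}

For odd $g$ this follows from \eqref{bf}. For even $g$ and quadrics in $\pp^4$ it is a case of the Strong Maximal Rank Conjecture which was known for $g=10,12$. We refer to Robu \cite{Ro} for the history and for quadrics of smaller rank, and to Lian \cite{Li} for existence results.

\vskip 3pt

One would like to have \eqref{bf} in higher rank as well. It is known to fail for the general curve of genus $9$ or $11$ in rank $3$ \cite{LMN}, and of genus $7$ in rank $5$ \cite{AFO}. In each of these cases the general curve lies on a $K3$ surface, and Feyzbakhsh and Li \cite{FL} have shown that $K3$ sections have small higher rank Clifford indices. This suggests that Mercat's Conjecture might hold for the general curve as soon as it is no longer a $K3$ section, in particular for $g\geq 12$. We disprove this.

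\begin{theorem}\label{rank3}
A general curve $C$ of genus $g\in\{13,15,17,19\}$ carries a stable rank $3$ vector bundle $E$ of degree $\frac{3g+7}{2}$ with $h^0(C,E)\geq 6$. Consequently
$$\Cliff_3(C)\leq \Cliff(C)-\frac13 .$$
\end{theorem}

The Brill--Noether number of these bundles is $-5$. We do not determine $\Cliff_3(C)$ in the other genera.

\vskip 3pt

The proof of Theorem \ref{main}(ii) builds on the analysis of Lazarsfeld--Mukai bundles in \cite{La} and \cite{BF}. The statement is false for smooth $K3$ sections, so we specialize twice: to a smooth section of a $K3$ surface of genus $g$, and to the normalization of a nodal section of a $K3$ surface of larger genus. The two limits impose incompatible conditions. For the Brill--Noether theory of line bundles on such normalizations, see \cite{CK}.

For Theorem \ref{quadric}, we use the first order consequence of having general moduli exploited by Arbarello and Cornalba \cite{AC}. It forces the deformations of the curve through many general points to sweep out a surface or threefold with very negative canonical class, which we then exclude. This is in the spirit of the work of Lehmann, Riedl and Tanimoto \cite{LRT} on non-free curves.

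Theorem \ref{rank3} is proved by attaching twisted cubics to a curve of genus $11$ in the Grassmannian $G(3,6)$. Attaching rational curves is a method of Sernesi \cite{Se}, also used in \cite{BF}. Here the smoothing is obstructed, and each cubic uses up one parameter of a four-dimensional moduli space of sheaves. That a special determinant raises the expected dimension of these Brill--Noether loci was found by Osserman \cite{Os}.

\section{Special vector bundles on curves and on $K3$ surfaces}

By Riemann--Roch, a bundle $E$ of rank $r$ satisfies
$$\Cliff(E)=g+1-\frac{h^0(C,E)+h^1(C,E)}{r}.$$
By semistable reduction for vector bundles and semicontinuity, the curves carrying a semistable bundle of given rank and degree with at least $n$ sections form a closed subset of $\cM_g$. So if a general curve carries such a bundle, then every smooth curve does.

On a Brill--Noether general curve, a line bundle with two sections has degree at least $\frac g2+1$, and one with three sections has degree at least $\frac{2g}{3}+2$. Hence
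\begin{equation}\label{nosplit}
h^0(C,A)\geq 2 \ \text{ and } \ h^0(C,L\otimes A^{\vee})\geq 3 \quad\Longrightarrow\quad \deg L>g+2 .
\end{equation}

Let $X$ be a $K3$ surface with $\Pic(X)=\mathbb Z\cdot H$ and $H^2=2p-2$. Smooth curves in $|H|$ are Brill--Noether general \cite{La}. Stability on $X$ always means slope stability, and degrees are measured in multiples of $H$. The Mukai vector of a sheaf is $v(F)=(\rk F,\,c_1(F),\,\chi(F)-\rk F)$. A stable sheaf satisfies $v(F)^2\geq -2$, see \cite{HL}, that is,
\begin{equation}\label{mukai}
v(F)=(n,cH,m)\quad\Longrightarrow\quad nm\leq c^2(p-1)+1 .
\end{equation}
Every torsion-free sheaf has a filtration whose factors are torsion-free and stable, with non-increasing slopes. We call these its \emph{stable factors}.

We use two standard facts, for which see \cite{La} and \cite[Section 2]{BF}. A globally generated torsion-free sheaf is either trivial or of positive degree. If $E$ is a globally generated pure one-dimensional sheaf, then the kernel $F_E$ of $H^0(E)\otimes\cO_X\to E$ is locally free, satisfies
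$$H^0(F_E)=H^1(F_E)=0,\qquad v(F_E)=\bigl(h^0(E),-c_1(E),h^1(E)\bigr),$$
and all its nonzero subsheaves have negative degree.

\section{Nodal curves on $K3$ surfaces}

Each integer $p\geq g$ gives a constraint on the bundles on a general curve of genus $g$.

\begin{prop}\label{nodal}
Let $E$ be a semistable rank $2$ bundle on a general curve of genus $g$, and set $n=h^0(E)$ and $m=h^1(E)$. If $p\geq g$ is an integer with $nm>4p$, then there are integers $a,b\geq 2$ such that
\begin{equation}\label{ab}
ab\leq p,\qquad n\leq b+\frac pa,\qquad m\leq a+\frac pb .
\end{equation}
If moreover $\min(a,b)=2$, then
\begin{equation}\label{restr}
n+m\leq 2g-4-p+2(a+b).
\end{equation}
\end{prop}

\begin{proof}
Let $(X,H)$ be a very general polarized $K3$ surface of genus $p$. The system $|H|$ contains a nodal rational curve \cite{Ch}, and after smoothing some of its nodes, a nodal curve of geometric genus $g$. Let $\nu:C\to X$ be its normalization. We specialize $E$ to a semistable bundle on $C$. This can only increase $n$ and $m$, so it suffices to prove the statement on $C$.

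We first claim that \emph{every line subbundle $A\subset E$ has $h^0(A)<\frac n2$}. Otherwise $h^1(A)\geq \frac m2$ by semistability. Let $A'\subset \nu_*A$ be the subsheaf generated by global sections. Then $F_{A'}$ has degree $-1$, so it is stable, and \eqref{mukai} gives $p\geq h^0(A')h^1(A')\geq \frac{nm}{4}$. This is a contradiction.

Thus the subsheaf $E'\subset\nu_*E$ generated by global sections has finite colength, and $F:=F_{E'}$ has Mukai vector $(n,-2H,m')$ with $m'\geq m$. By \eqref{mukai}, $F$ is not stable. Its stable factors have negative degree, so there are exactly two of them:
$$0\longrightarrow G\longrightarrow F\longrightarrow M\longrightarrow 0,\qquad v(G)=(n-b,-H,a),\quad v(M)=(b,-H,m'-a).$$
This defines $a$ and $b$, and $1\leq b\leq n-b$. By \eqref{mukai} we have $a(n-b)\leq p$ and $b(m'-a)\leq p$, which gives \eqref{ab} once we know that $a,b\geq 2$.

Since $H^0(M)=H^1(F)=0$, we have $H^1(G)=0$. Hence $h^0(G^{\vee})=\chi(G)=n-b+a$. Let $V\subset H^0(E)$ be the smallest subspace with $G\subset V\otimes\cO_X$, and put
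$$N:=(V\otimes\cO_X)/G,\qquad k:=\rk N=\dim V-(n-b).$$
Clearly $k\leq b$. As $V^{\vee}$ injects into $H^0(G^{\vee})$, also $k\leq a$.

The sheaf $N$ is globally generated, with $c_1(N)=H$ and $\Hom(N,\cO_X)=0$. The kernel of $N\to E'$ lies in $M$, so the torsion of $N$ embeds in $E'$. All nonzero torsion-free quotients of $N$ have positive degree. It follows that either $k=0$ and $N$ is a sheaf of rank one on $\nu(C)$, or $N$ is torsion-free and stable. Since $\dim V\geq \frac n2$, the claim shows that $V$ generates a subsheaf of $E$ of rank $2$. Therefore $k\geq 2$, and so $a,b\geq2$.

Suppose now that $\min(a,b)=2$. Then $k=2$ and $v(N)=(2,H,n-b+2-a)$. Let $e$ be the length of $N^{\vee\vee}/N$. Applying \eqref{mukai} to $N^{\vee\vee}$ gives $2(n-b+2-a+e)\leq p$. The curve $\nu(C)$ has at most two branches through any point and they are smooth, so the cokernel of $\nu^*N\to\nu^*N^{\vee\vee}$ has length at most $2e$. As $\nu^*N\to E$ is generically an isomorphism,
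$$2g-2+n-m=\deg E\geq 2p-2-2e\geq p+2+2n-2(a+b).$$
This is \eqref{restr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have $5\leq n\leq m$, and we must show that $s:=n+m\leq\frac{7g+34}{8}$. Assume the contrary, so that $s\geq\frac{7g+35}{8}$. Then
\begin{equation}\label{large}
s>\frac{7g+34}{8},\qquad s>\frac{5g}{6}+5,\qquad s>\frac{4g+28}{5}.
\end{equation}
Indeed, the last two inequalities are immediate for $g\geq 17$, while for $g=14,15,16$ we have $s\geq 17,18,19$ respectively.

The function $x+\frac px$ is at most $3+\frac p3$ on the interval $[3,\frac p3]$. So whenever Proposition \ref{nodal} applies, \eqref{ab} leaves three possibilities:
\begin{enumerate}
\item[(a)] $a,b\geq 3$. Then $s\leq \frac{2p}{3}+6$.
\item[(b)] Exactly one of $a,b$ equals $2$. Then $n\leq \frac p3+2$. The other one is at most $\frac p3$ because $n,m\geq 5$, so $s\leq\frac{5p}{6}+5$.
\item[(c)] $a=b=2$. Then $m\leq \frac p2+2$, and $s\leq 2g+4-p$ by \eqref{restr}.
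\end{enumerate}

First take $p=g$, which is allowed since $nm\geq 5(s-5)>4g$. By \eqref{large} we are in case (c). Hence $m\leq \frac g2+2$, $s\leq g+4$ and $n\geq s-\frac g2-2$.

Now take $p=2g+5-s$, so that $g<p<\frac{7g}{6}$. This is allowed, because
$$nm\geq\Bigl(s-\frac g2-2\Bigr)\Bigl(\frac g2+2\Bigr)>\Bigl(\frac g3+3\Bigr)\Bigl(\frac g2+2\Bigr)\geq\frac{14g}{3}>4p.$$
Case (a) contradicts the third inequality in \eqref{large}. Case (b) gives $s-\frac g2-2\leq\frac p3+2$, which contradicts the first. Case (c) gives $s\leq s-1$. This proves (ii).

The last assertion of Theorem \ref{main} follows, since $\frac{9}{16}(g-2)>\frac{g-1}{2}$ for $g>10$.
\end{proof}

\section{Curves with general moduli on quadrics}

In this section we prove Theorem \ref{quadric} and deduce Theorem \ref{main}(i). Let $Q\subset\pp^{n+1}$ be a smooth quadric of dimension $n\in\{3,4\}$. We assume that a general curve of genus $g$ has a nondegenerate map $f:C\to Q$ of degree $d\leq g+2$, and set $L=f^*\cO(1)$. Since $\rho(g,4,g+2)=g-10$ and $\rho(g,5,g+2)=g-18$, we have $g\geq 10$ if $n=3$ and $g\geq18$ if $n=4$. The map $f$ is birational onto its image. Otherwise the image would be rational and $L$ would be at least the fourth power of a pencil, contrary to \eqref{nosplit}.

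Let $B$ be a reduced irreducible component of the space of such maps which dominates $\cM_g$. The group $SO(n+2)$ acts on $B$ with finite stabilizers. Together with the Brill--Noether theorem, this gives
\begin{equation}\label{dims}
\begin{array}{lll}
\dim B\geq 3g+7, & \dim B-(3g-3)\leq g+14 & \text{ if } n=3,\\
\dim B\geq 3g+12, & \dim B-(3g-3)\leq g+17 & \text{ if } n=4.
\end{array}
\end{equation}
We shrink $B$ so that it is smooth over $\cM_g$ and carries a universal curve $\cC\to B$ with Brill--Noether general fibres. Fix a very general point $b=[f:C\to Q]$ of $B$, and let $N$ be the normal sheaf of $f$ modulo torsion.

Every first order deformation of $C$ lifts to $B$, so the map $H^1(T_C)\to H^1(f^*T_Q)$ is zero. By duality, every homomorphism $f^*T_Q\to K_C$ factors through $N$. Since $h^0(f^*T_Q)\geq\binom{n+2}{2}$ and $\chi(f^*T_Q)=n(d-g+1)\leq 3n$, we obtain
\begin{equation}\label{cosec}
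\dim\Hom(N,K_C)\geq 1 \ \text{ if } n=3,\qquad \dim\Hom(N,K_C)\geq 3 \ \text{ if } n=4.
\end{equation}

Choose general points $p_1,p_2,\ldots\in C$. Let $T_j\subset T_bB$ consist of the vectors whose image in $H^0(N)$ vanishes at $p_1,\ldots,p_j$, and let $r_j$ be the rank of the subsheaf of $N$ generated by $T_j$. Then $r_j\geq r_{j+1}$ and $\dim T_{j+1}=\dim T_j-r_j$.

Write $\cC^j$ for the $j$-fold fibre product over $B$. By generic smoothness, the fibre of $\mathrm{ev}_j:\cC^j\to Q^j$ through $(b,p_1,\ldots,p_j)$ is smooth there, with tangent space $T_j$. Distinct points of $B$ give distinct curves in $Q$, so $\mathrm{ev}_j$ is generically finite for $j\gg0$. Thus $T_bB\to H^0(N)$ is injective, and $r_j=0$ only if $T_j=0$.

\begin{lemma}\label{sweep}
Suppose that $r_j=r_{j+1}=r>0$. Then there exist an irreducible subvariety $\Sigma\subset Q$ of dimension $r+1$, a resolution $S\to\Sigma$, minimal if $r=1$, and a smooth connected locally closed subvariety $B'\subset B$ through $b$, all independent of the points $p_i$, with the following properties. The maps parametrized by $B'$ lift to $S$ and join two general points of $S$. Moreover $T_j\subset T_bB'$, and
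$$\dim B'\geq \dim T_j+jr.$$
\end{lemma}

\begin{proof}
The curves in the component of the fibre of $\mathrm{ev}_j$ through $(b,p_1,\ldots,p_j)$ sweep out an irreducible variety $\Sigma(b,p_1,\ldots,p_j)$ of dimension $r_j+1$. It contains $\Sigma(b,p_1,\ldots,p_{j+1})$, and the two are equal by hypothesis. The latter variety is thus independent of $p_{j+1}$. Being symmetric in the points, it depends only on $b$, and we call it $\Sigma$.

We obtain a rational map from $B$ to a Chow variety of $Q$. Let $B'$ be a small neighbourhood of $b$ in its fibre. Since $\Sigma$ is constant along the fibre of $\mathrm{ev}_j$, we have $T_j\subset T_bB'$. As $B'$ does not depend on the general points $p_i$, each of $p_1,\ldots,p_{j+2}$ in turn imposes $r$ conditions on $T_bB'$. This proves the dimension estimate, and shows that the curves of $B'$ join two general points of $\Sigma$. Finally, the rational map $\cC_{|B'}\dashrightarrow S$ is defined in codimension one, hence along a general fibre. Taking the resolutions in a family, we may assume that $C$ is such a fibre.
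\end{proof}

We write $\kappa:=-K_S\cdot C$. The next lemma bounds $\kappa$ from above.

\begin{lemma}\label{adjoint}
In Lemma \ref{sweep}, assume that $r\leq n-2$ and $\dim B'>\dim B-(3g-3)$. Then $\kappa\leq r(g+2)$. If $n=4$ and $r=1$, then $\kappa\leq\frac g2+1$.
\end{lemma}

\begin{proof}
The curves of $B'$ join general points of $S$, so their Jacobians surject onto $\mathrm{Alb}(S)$. The Jacobian of $C$ is simple. If $\mathrm{Alb}(S)\neq0$, all these Jacobians are therefore isogenous to $\mathrm{Alb}(S)$, and $B'$ lies in a fibre of $B\to\cM_g$. This contradicts the hypothesis, so $H^1(\cO_S)=0$.

Let $H$ be the hyperplane class on $S$ and let $\pi$ be the genus of a general curve section. By Kawamata--Viehweg vanishing and $H^1(\cO_S)=0$, the canonical forms of this curve lift to $S$. Thus $h^0(K_S+rH)\geq\pi$. If $\pi\geq1$, then $(K_S+rH)\cdot C\geq0$. If $\pi\geq 2$, then $K_S+rH$ cuts out a pencil on a general curve of $B'$, so $(K_S+rH)\cdot C\geq\frac g2+1$. It remains to exclude $\pi=0$, and also $\pi=1$ when $(n,r)=(4,1)$.

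If $\pi=0$, then $|H|$ maps $S$ birationally onto a variety of minimal degree, of which $\Sigma$ is a projection. Its codimension is at least $2$, so it is a rational normal scroll, the Veronese surface, or a cone over the Veronese surface \cite{EH}. The ruling of a scroll cuts out a pencil $A$ on $C$ whose divisors span at most a $\pp^{r}$. Then $h^0(L\otimes A^{\vee})\geq n+1-r\geq3$, contrary to \eqref{nosplit}. In the Veronese cases we get a map $C\to\pp^2$, given by a line bundle $A$ with $L\otimes A^{-2}$ effective. This map is nondegenerate because $f(C)$ spans more than a $\pp^3$, and \eqref{nosplit} is again contradicted.

If $\pi=1$ and $(n,r)=(4,1)$, then $K_S+H$ is effective and $(K_S+H)\cdot H=0$. So it is supported on curves contracted by $S\to\Sigma$, and it is nef on these curves by minimality. Hence $K_S+H=0$, and $S$ is a weak del Pezzo surface. If $S=\pp^2$, then $L$ is the cube of a line bundle with at least two sections. Otherwise $S$ is fibred in conics, which cut out a pencil $A$ with $h^0(L\otimes A^{\vee})\geq 3$. Both cases contradict \eqref{nosplit}.
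\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
In the situation of Lemma \ref{sweep}, let $N'\subset N$ be the normal sheaf of $C\to S$ modulo torsion, so that $T_bB'\subset H^0(N')$. If $r=1$ and $\dim B'>g$, then $N'$ is a nonspecial line bundle of degree at most $\kappa+2g-2$, and therefore
\begin{equation}\label{kappa}
\kappa\geq\dim B'-g+1 .
\end{equation}

\emph{The case $n=3$.} Since $r_j\leq 2$, we have $\dim T_g\geq g+7$. By \eqref{cosec} there is a nonzero map $N\to K_C$. It kills $T_g$, because no nonzero canonical form vanishes at $g$ general points. Hence $r_g=r_{g+1}=1$, and Lemma \ref{sweep} gives a surface with $\dim B'\geq 2g+7>g+14$. By \eqref{kappa} we have $\kappa\geq g+8$, contradicting Lemma \ref{adjoint}.

\emph{The case $n=4$.} Let $j$ be the least index with $r_j\leq2$. We claim that $j\leq\frac{3g}{4}$. Let $P\subset N^{\vee}\otimes K_C$ be the subsheaf generated by global sections, and put $k=\rk P$ and $h=h^0(P)$. By \eqref{cosec}, $h\geq3$. If $k=3$, then $T_bB$ embeds in $H^0(K_C)^{\oplus 3}$, contrary to \eqref{dims}. So $k\leq2$. As $P$ is globally generated, $h^0(\det P)\geq h-k+1\geq2$, and thus $\deg P\geq \frac g2+h-k$. The space $T_bB$ surjects onto $\bigoplus_{i\leq j}N_{p_i}$, and $N\to P^{\vee}\otimes K_C$ is generically surjective. Therefore
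$$jk\leq h^0(P^{\vee}\otimes K_C)=h+k(g-1)-\deg P\leq kg-\frac g2,$$
which proves the claim. Note that $\dim T_j\geq 3g+12-3j$.

Suppose that $r_{j+1}\leq1$. Since $\dim T_{j+1}\geq 3g+10-3j\geq 2$, we have $r_{j+1}=r_{j+2}=1$. Lemma \ref{sweep} gives a surface with
$$\dim B'\geq 3g+11-2j\geq\frac{3g}{2}+11>g+17 .$$
By \eqref{kappa} we have $\kappa\geq\frac g2+12$, contradicting Lemma \ref{adjoint}.

So $r_j=r_{j+1}=2$, and Lemma \ref{sweep} gives a threefold with $h^0(N')\geq\dim B'\geq 3g+12-j$. We check that $h^1(N')\leq g-j$. If $h^1(N')\neq0$, let $A\subset K_C$ be the image of a nonzero map $N'\to K_C$. The kernel is a line bundle with more than $g$ sections, so it is nonspecial and $h^1(N')=h^1(A)$. Since $T_j$ generically generates $N'$, we have $h^0(A)\geq j+1$. Clifford's theorem now gives $h^1(A)\leq g-j$.

On a threefold, $\kappa$ is the Euler characteristic of the normal sheaf. Hence $\kappa\geq\chi(N')\geq 2g+12$, which again contradicts Lemma \ref{adjoint}.
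\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $E$ is stable and $\Cliff(E)<\frac{g-1}{2}$. By \eqref{bf}, $g$ is even and $E$ computes $\Cliff_2(C)$. By \cite[Theorem 4]{BF} we have $h^0(E)=4$, so $\deg E=g+2$. Line subbundles of $E$ have degree at most $\frac g2$, hence at most one section. So the kernel of $\bigwedge^2H^0(E)\to H^0(\det E)$ contains no nonzero decomposable vector, and in particular has dimension at most one. The induced map $C\to G(2,4)\subset\pp^5$ has degree at most $g+2$. Its image spans either $\pp^5$ or a hyperplane which is not tangent to $G(2,4)$. This contradicts Theorem \ref{quadric}.
\end{proof}

\begin{remark}
Let $g\geq10$ be even, and let $A$ and $A'$ be distinct pencils of degree $\frac g2+1$. A general extension $0\to A\oplus A'\to E\to\mathbb C_x\to0$ is stable, since the only subsheaves of $A\oplus A'$ of rank one and degree at least $\frac g2+1$ are $A$ and $A'$. It has degree $g+3$, so Theorem \ref{main}(i) is optimal. The theorem also shows that every bundle computing $\Cliff_2(C)$ is an extension of two pencils of degree $\frac g2+1$.
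\end{remark}

\section{Twisted cubics and the Mercat Conjecture in rank $3$}

Let $V$ be a vector space of dimension $6$ and put $W=\bigwedge^3V$. Let $Y\subset\pp:=\pp(W^{\vee})$ be the Grassmannian of three-dimensional quotients of $V$, with tautological sequence $0\to\mathcal S\to V\otimes\cO_Y\to\mathcal Q\to0$.

\subsection{Canonical curves of genus $11$ in $Y$}
Fix a $K3$ surface $X$ with $\Pic(X)=\mathbb Z\cdot H$ and $H^2=20$, and a smooth curve $C\in|H|$. Pencils on $C$ have degree at least $7$, and nets have degree at least $10$. By \cite[Theorem 3]{BF} we have $\Cliff_2(C)=5$, so a semistable rank $2$ bundle on $C$ with at least four sections has degree at least $14$.

The stable sheaves on $X$ with Mukai vector $(3,H,3)$ have a fine moduli space $M$, which is a smooth irreducible projective fourfold \cite[Chapter 6]{HL}.

\begin{lemma}\label{eleven}
Every $N\in M$ is locally free and globally generated, with $h^0(N)=6$. Choose an isomorphism $H^0(N)\cong V$ and let $f=f_N:C\to Y$ be the induced map, so that $f^*\cO(1)=K_C$. Then:
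\begin{enumerate}
\item[(a)] $f^*\mathcal Q$ and $f^*\mathcal S$ are stable;
\item[(b)] $H^0(f^*T_Y)/\mathfrak{sl}(V)\cong T_NM$;
\item[(c)] $W\to H^0(K_C)$ is surjective and $H^1(f^*T_Y)\to H^1(f^*T_{\pp})$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mukai} applied to $N^{\vee\vee}$, the sheaf $N$ is locally free. A nonsplit extension of $N$ by $\cO_X$ would be stable with Mukai vector $(4,H,4)$, which \eqref{mukai} excludes. So $H^1(N)=0$ and $h^0(N)=6$. The sections generate a subsheaf of positive degree, which by stability has finite colength $e$. The kernel $G$ of $V\otimes\cO_X\to N$ has degree $-1$ and no sections, so it is stable. As $v(G)=(3,-H,3+e)$, we get $e=0$ from \eqref{mukai}. In particular $G^{\vee}\in M$.

(a) Suppose that $N_{|C}$ has a semistable quotient $E''$ of slope less than $\frac{20}{3}$, and let $N'$ be the kernel of $N\to E''$. Every subsheaf of $N'$ has degree at most $0$, so the sections of $N'$ generate a trivial subsheaf. Thus $h^0(N')\leq3$. If $\rk E''=2$, then $\deg N'<0$ and $h^0(N')\leq2$. So $E''$ is either a line bundle of degree at most $6$ with three sections, or a rank $2$ bundle of degree at most $13$ with four sections. Both are impossible. The same argument applies to $G^{\vee}$.

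(b) We show that $\Ext^1(G,N(-H))=0$. An extension $0\to N(-H)\to F\to G\to0$ has $v(F)=(6,-3H,16)$, and its stable factors have slopes in $[-\frac23,-\frac13]$. By \eqref{mukai}, a stable sheaf with Mukai vector $(2c,-cH,m)$ has $m\leq5c$. So the factors cannot all have slope $-\frac12$. The last factor $F''$ therefore has slope in $[-\frac23,-\frac12)$ and degree $-1$ or $-2$, which forces rank $3$ and degree $-2$. Since $\Hom(G,F'')=0$, the map $N(-H)\to F''$ is nonzero. It is an isomorphism, as both sheaves are stable of the same slope and the source is locally free. So the extension splits.

Also $\Hom(G,N(-H))=0$ by stability, and hence $H^0(f^*T_Y)=\Hom(G,N)$. Now (b) follows from the exact sequence
$$0\longrightarrow\mathbb C\longrightarrow\mathrm{End}(V)\longrightarrow\Hom(G,N)\longrightarrow\Ext^1(N,N)\longrightarrow0 .$$

(c) By (b), $h^0(f^*T_Y)=39$. Since $\chi(f^*T_Y)=30$, we have $h^1(f^*T_Y)=9$. The second map in (c) is dual to
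$$I:=\ker\bigl(W\to H^0(K_C)\bigr)=H^0\bigl(f^*\Omega_{\pp}(1)\bigr)\longrightarrow H^0\bigl(f^*\Omega_Y(1)\bigr).$$
The twisted conormal bundle $N^{\vee}_{Y/\pp}(1)$ is an extension of $\bigwedge^2\mathcal S\otimes\mathcal Q$ by $\bigwedge^3\mathcal S$. By (a), both pull back to semistable bundles of negative slope, so the displayed map is injective. Its target has dimension $9$, while $\dim I\geq20-11$. Hence it is bijective and $\dim I=9$.
\end{proof}

The map $f_N$ is given by an element $\hat f\in W^{\vee}\otimes H^0(K_C)$. Using the wedge pairing on $W^{\vee}$, we set
$$\Delta_N(x,y):=\langle\hat f(x),\hat f(y)\rangle,\qquad\Delta_N\in\textstyle\bigwedge^2H^0(K_C).$$
This is the determinant of $V\to N_x\oplus N_y$, and it is well defined up to a scalar.

\begin{lemma}\label{finite}
The assignment $N\mapsto[\Delta_N]$ is a finite morphism $M\to\pp\bigl(\bigwedge^2H^0(K_C)\bigr)$.
\end{lemma}

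\begin{proof}
Put $E=N_{|C}$, and suppose that $\Delta_N=0$. The three-dimensional space of sections in $V$ vanishing at a point $x$ then generates a subsheaf $E_1\subset E(-x)$ of rank at most $2$. Line subbundles of $E$ have degree at most $6$, hence at most one section. So $E_1$ has rank $2$ and $h^0(\det E_1)\geq3$, whence $\deg E_1\geq10$. The saturation $E_2$ of $E_1$ in $E$ therefore has degree $12$ or $13$, and it is semistable. Since $\deg(E/E_2)\leq8$, we get $h^0(E_2)\geq 6-2$. This is impossible, so $\Delta_N\neq0$ for every $N$.

Suppose that $Z\to M$ is a nonconstant map from a smooth complete curve along which $[\Delta_N]$ is constant. The universal family gives an exact sequence $0\to\mathcal G\to\mathcal V\to\mathcal E\to0$ on $C\times Z$, where $\mathcal V$ is pulled back from $Z$ and $\det\mathcal E=K_C\boxtimes P$. The constancy of $[\Delta_N]$ means that $\deg\mathcal V=2\deg P$. After a finite base change and a twist, both degrees are zero. Then $c_1(\mathcal E)^2=c_1(\mathcal G)^2=0$ and $c_2(\mathcal E)+c_2(\mathcal G)=0$.

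The discriminant of a family of stable bundles with fixed determinant is a positive multiple of the degree on $Z$ of the ample determinant line bundle of the moduli space \cite[Chapter 8]{HL}. So both discriminants vanish, and $\mathcal E=E\boxtimes P'$ with $\deg P'=0$. The subbundle $\mathcal V\subset H^0(E)\otimes P'$ has degree zero, so it is constant too. Thus $f_N$ is constant along $Z$ up to $GL(V)$, contrary to Lemma \ref{eleven}(b).
\end{proof}

\subsection{Attaching twisted cubics}
Fix $j\geq1$ and distinct points $p_{ai}\in C$, where $1\leq a\leq j$ and $1\leq i\leq3$, with local coordinates $x_{ai}$. Fix also distinct numbers $z_1,z_2,z_3$. For each $a$, attach a copy $\Gamma_a$ of the $z$-line $\pp^1$ by gluing $z_i$ to $p_{ai}$. The result is a stable curve $C_0$ of genus $11+2j$. Let $U$ be the base of an algebraic miniversal deformation of $C_0$. It has smoothing parameters $t_{ai}$, given by $x_{ai}(z-z_i)=t_{ai}$, which we regard as linear forms on $T_0U$.

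Let $N\in M$ satisfy $\Delta_N(p_{ai},p_{ak})\neq0$ for all $a$ and all $i\neq k$. For each $a$, the kernels of the three maps $V\to N_{p_{ai}}$ are pairwise transverse. So we can write $V=\mathbb C^3\otimes H^0(\cO_{\pp^1}(1))$ in such a way that the twisted cubic $\Gamma_a\to Y$ given by $V\otimes\cO\to\cO(1)^{\oplus3}$ sends $z_i$ to $f_N(p_{ai})$. This extends $f_N$ to a map $f_0:C_0\to Y$ of degree $20+3j$.

Let $\gamma_a(z)\in W^{\vee}$ be a cubic polynomial parametrizing $\Gamma_a$. Define $\lambda_{ai}$ by $\hat f(p_{ai})=\lambda_{ai}\gamma_a(z_i)\,dx_{ai}$, and put
$$c_{ai}(N):=\lambda_{ai}\prod_{k\neq i}(z_i-z_k).$$
Since $\langle\gamma_a(z),\gamma_a(w)\rangle$ is a nonzero multiple of $(z-w)^3$, there is a nonzero constant $c$, depending only on the $z_i$, such that
\begin{equation}\label{ratio}
\frac{c_{a1}(N)}{c_{a2}(N)}=c\cdot\frac{\Delta_N(p_{a1},p_{a3})}{\Delta_N(p_{a2},p_{a3})}.
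\end{equation}
We consider the linear subspace
$$P_N:=\Bigl\{\sum_{i=1}^3c_{ai}(N)\,t_{ai}=0\ \text{ for }a=1,\ldots,j\Bigr\}\subset T_0U .$$

\begin{prop}\label{smooth}
Every vector in $P_N$ is tangent to a formal arc in $U$ over which $f_0$ extends as a map to $Y$.
\end{prop}

\begin{proof}
Put $L=f_0^*\cO(1)$. We have $L_{|\Gamma_a}=\cO(3)$ and $f_0^*T_{Y|\Gamma_a}=\cO(2)^{\oplus9}$. Restriction to $C$ therefore gives isomorphisms
$$H^1(C_0,L)\cong H^1(C,K_C)=\mathbb C,\qquad H^1(f_0^*T_Y)\cong H^1(f_N^*T_Y).$$
By Lemma \ref{eleven}(c), the map $H^1(f_0^*T_Y)\to H^1(f_0^*T_{\pp})$ is injective.

The deformation space of the pair $(C_0,L)$ is smooth. Let $\mathcal W$ be the subscheme over which all sections of $L$ extend. Since $h^1(L)=1$, it is defined by one equation $\ell_s$ for each member $s$ of a basis of $H^0(L)$, and $d\ell_s$ is the first order obstruction to extending $s$. We take a basis made of eleven sections restricting to a basis of $H^0(K_C)$, together with the sections $s_a$ equal to $\prod_i(z-z_i)$ on $\Gamma_a$ and to zero elsewhere. By Serre duality on $C$, the first eleven differentials are already independent on $H^1(\cO_{C_0})$.

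Consider now $s_a$. On a first order deformation with $x_{ai}(z-z_i)=\epsilon t_{ai}$, an extension of $s_a$ is given on $C$, away from the nodes, by $\epsilon$ times a differential. This differential has at most simple poles at the points $p_{ai}$, with residues $c_{ai}t_{ai}$, and no other poles. It exists exactly when the residues add up to zero. There is no further obstruction, since $H^1(\cO_{\pp^1})=0$. Thus $d\ell_{s_a}$ is a nonzero multiple of $\sum_ic_{ai}t_{ai}$. It follows that $\mathcal W$ is smooth, and that its tangent space maps onto $P_N$.

We construct the arc order by order. Suppose that $f_k:C_k\to Y$ is a deformation of $f_0$ over $\mathbb C[\epsilon]/(\epsilon^{k+1})$ with $(C_k,f_k^*\cO(1))$ in $\mathcal W$. Extend this pair to the next order inside $\mathcal W$, in the prescribed direction if $k=0$, and call the result $(C_{k+1},L_{k+1})$. All sections lift, so $f_k$ extends to a map $C_{k+1}\to\pp$. The obstruction in $H^1(f_0^*T_Y)$ to extending $f_k$ as a map to $Y$ thus vanishes in $H^1(f_0^*T_{\pp})$, and so it is zero. We obtain $f_{k+1}:C_{k+1}\to Y$.

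The line bundles $f_{k+1}^*\cO(1)$ and $L_{k+1}$ differ by a class $\eta\in H^1(\cO_{C_0})$. The sections coming from $W$ extend to both, so $\eta\cdot s=0$ in $H^1(L)$ for $s\in W$. But $\eta\cdot s$ depends only on $s_{|C}$, and $W$ surjects onto $H^0(K_C)$. Hence $\eta\cdot H^0(L)=0$. So $(C_{k+1},f_{k+1}^*\cO(1))$ lies in $\mathcal W$, and the induction continues.
\end{proof}

For a single $N$, the proposition provides smoothing directions only in a subspace of codimension $j$. We reach a general direction by varying $N$.

\begin{proof}[Proof of Theorem \ref{rank3}]
Write $g=11+2j$ with $1\leq j\leq4$. As $(x,x',y)$ runs through a dense open subset of $C^3$, the functions $N\mapsto\Delta_N(x,y)/\Delta_N(x',y)$ generate the function field of the image of $M$ in $\pp\bigl(\bigwedge^2H^0(K_C)\bigr)$. Indeed, by antisymmetry, any ratio $\Delta_N(x,y)/\Delta_N(x',y')$ is a product of two of them. By Lemma \ref{finite} this field has transcendence degree $4$. So we can choose the points $p_{ai}$ such that $f_0$ is defined for general $N$, and such that the $j$ functions \eqref{ratio} are algebraically independent on $M$.

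Solving the equations of $P_N$ for $t_{a2}$ gives a rational map
$$M\times\mathbb C^{2j}\dashrightarrow\mathbb C^{3j},\qquad(N,t_{a1},t_{a3})\longmapsto(t_{a1},t_{a2},t_{a3}).$$
By our choice of points, it is submersive at a general point of the locus where all $t_{a3}$ vanish. Hence the union of the subspaces $P_N$ is dense in $T_0U$.

Take a vector in this union with all $t_{ai}\neq0$. The arc provided by Proposition \ref{smooth} is effective by Grothendieck's existence theorem, and its generic fibre is a smooth curve of genus $g$. The bundle $f_0^*\mathcal Q$ is stable on $C$ and semistable on each $\Gamma_a$. So a subsheaf $F\subset f_0^*\mathcal Q$ having the same rank $k\in\{1,2\}$ on all components satisfies $\frac1k\chi(F)<\frac13\chi(f_0^*\mathcal Q)$. It follows that the pullback of $\mathcal Q$ to the geometric generic fibre is stable. It has degree $20+3j=\frac{3g+7}{2}$, and $V$ injects into its space of sections.

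If the general curve of genus $g$ carried no such bundle, all these arcs would lie in one hypersurface $\{\Phi=0\}\subset U$. The leading form of $\Phi$ at the origin would then vanish on a dense subset of $T_0U$, which is absurd. So the general curve carries a bundle $E$ as claimed, and
$$\Cliff(E)\leq\frac{3g+7}{6}-2=\frac{g-1}{2}-\frac13 .\qedhere$$
\end{proof}

\begin{remark}
The construction stops at genus $19$ because $\dim M=4$. This agrees with the modified parameter count of \cite{Os}. Our bundles have special determinant $L$, with $h^0(L)=\frac{g+11}{2}$, and the count gives $-5+\binom63-h^0(L)=\frac{19-g}{2}$. This count does not prove non-existence for $g\geq21$.
\end{remark}

\end{document}
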